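\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{proposition}{Proposition}

\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Stab}{\operatorname{Stab}}

\title{Subcubes of Codimension Three Maximize Noise Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be uniform on $\{-1,1\}^n$ and let $\Y$ be a $\rho$-correlated copy, $0\le\rho\le1$. We prove that $\Prob\{\X\in A,\Y\in B\}\le\big(\frac{1+\rho}{4}\big)^3$ whenever $A$ and $B$ have measure $1/8$. For $0<\rho<1$, equality requires $A=B$ to be a subcube. We also solve the minimum average distance problem of Ahlswede and Katona for codes of size $2^{n-3}$ and $2^{n-4}$. As a result, subcubes of codimension $k$ minimize the average distance in every dimension if and only if $k\le4$.
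\end{abstract}

\section{Introduction and Main Results}

Let $(X_i,Y_i)$, $1\le i\le n$, be independent pairs of uniform signs with $\E[X_iY_i]=\rho\in[0,1]$, and collect them in the vectors $\X$ and $\Y$. The measure of $A\subseteq\{-1,1\}^n$ is $\Prob\{\X\in A\}$. Its noise stability and level-one weight are
\[
\Stab_\rho(A):=\Prob\{\X\in A,\Y\in A\},\qquad W(A):=\sum_{i=1}^n\E[1_A(\X)X_i]^2 .
\]
Thus $W(A)$ is the derivative of $\Stab_\rho(A)$ at $\rho=0$. If $A$ has measure $a>0$, two independent uniform points of $A$ have expected Hamming distance $\frac12(n-W(A)/a^2)$. Maximizing $W$ at a given measure is therefore the minimum average distance problem, posed by Ahlswede and Katona in 1977~\cite{AK}.

A subcube of codimension $k$ is obtained by fixing $k$ coordinates. It has measure $2^{-k}$, level-one weight $k4^{-k}$ and noise stability $\big(\frac{1+\rho}{4}\big)^k$.

\begin{problem}\label{prob}
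For which $k$ does a subcube maximize, among the sets of measure $2^{-k}$ and in every dimension,
\textup{(a)} the level-one weight, \textup{(b)} the noise stability for every $\rho$?
\end{problem}

\noindent
For $k=1$, both answers are positive by Parseval's identity; see Witsenhausen~\cite{Wit}. For $k=2$, part (a) was proved by Fu, Wei and Yeung~\cite{FWY}, and part (b), a question of Mossel, by Yu and Tan~\cite{YT}. For large $k$, Hamming balls do better than subcubes when $\rho$ is small. We refer to~\cite{OD,YTbook} for background.

Our first result settles part (b) for $k=3$.

\begin{theorem}\label{thm:stab}
If $A,B\subseteq\{-1,1\}^n$ have measures $a,b\le\frac18$, then for all $\rho\in[0,1]$,
\begin{equation}\label{eq:stab}
\Prob\{\X\in A,\Y\in B\}\le\sqrt{ab}\,\Big(\frac{1+\rho}{2}\Big)^3 .
\end{equation}
\end{theorem}

\noindent
Suppose that two parties compute $f(\X)$ and $g(\Y)$, and that neither output takes any value with probability above $\frac18$. Summing \eqref{eq:stab} over the values gives $\Prob\{f(\X)=g(\Y)\}\le\big(\frac{1+\rho}{2}\big)^3$. Reading off three coordinates is thus an optimal way to extract three common random bits, in the model of Bogdanov and Mossel~\cite{BM}.

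Our second result settles part (a) for all remaining $k$.

\begin{theorem}\label{thm:level}
If $k\in\{3,4\}$ and $A\subseteq\{-1,1\}^n$ has measure $a\le2^{-k}$, then
\begin{equation}\label{eq:level}
W(A)\le k\,2^{-k}a .
\end{equation}
For $k\ge5$ and $n\ge k+14$, some set of measure $2^{-k}$ violates \eqref{eq:level}.
\end{theorem}

\noindent
The maximal level-one weights at measures $\frac18$ and $\frac1{16}$ are therefore $\frac3{64}$ and $\frac1{64}$. The corresponding minimum average distances are $\frac{n-3}2$ and $\frac{n-4}2$. The last assertion of the theorem is an explicit instance of the familiar comparison with Hamming balls; the new content is \eqref{eq:level}.

Earlier bounds at these measures come from hypercontractivity and Chang's lemma~\cite{OD}, from linear programming~\cite{FWY,YTlp,YT}, and from Yu's inductive improvement of Chang's lemma~\cite{Yu}. To our knowledge, none of them is sharp at $\frac18$ or $\frac1{16}$.

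One step of our proof resembles the idea with which Pichler, Piantanida and Matz~\cite{PPM} proved the two-function version of the Courtade--Kumar conjecture. They separate the positive and the negative terms in the Fourier expansion of a correlation. The sum of the two parts is determined by a probability, and their difference is controlled by the variances. This splitting also underlies the case $k=2$ in~\cite{YT}. For a set and its reflection, it is the usual splitting into even and odd levels, which reduces Theorem~\ref{thm:stab} to Theorem~\ref{thm:level}. The latter in turn reduces to an elementary inequality for sums of random signs.

The proofs also identify the extremal sets.

\begin{proposition}\label{pro:unique}
Let $A$ and $B$ be nonempty. For $k\in\{3,4\}$, equality holds in \eqref{eq:level} exactly when $A$ is a subcube of codimension $k$. For $0<\rho<1$, equality holds in \eqref{eq:stab} exactly when $A=B$ is a subcube of codimension three.
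\end{proposition}

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

In this section we assume Theorem~\ref{thm:level}. Let $f=1_A$ have Fourier coefficients $\hat f_T:=\E[f(\X)\prod_{i\in T}X_i]$, so that $\Stab_\rho(A)=\sum_T\rho^{|T|}\hat f_T^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\Prob\{\X\in A,\Y\in B\}=\sum_T\rho^{|T|}\hat f_T\,(\widehat{1_B})_T\le\sqrt{\Stab_\rho(A)\Stab_\rho(B)} .
\end{equation}
It is thus enough to treat $B=A$.

Let $g$ be the indicator of $-A$, and let $\omega$ be the measure of $A\cap(-A)$. As in~\cite{PPM}, let $\tau^+$ and $\tau^-$ be the sums of the positive and of the negative terms among $\hat f_T\hat g_T$, $T\ne\varnothing$. Since $\hat g_T=(-1)^{|T|}\hat f_T$,
\[
\tau^+=\sum_{|T|\ge2\text{ even}}\hat f_T^2,\qquad \tau^-=-\sum_{|T|\text{ odd}}\hat f_T^2 .
\]
Parseval's identity gives $\tau^++\tau^-=\omega-a^2$ and $\tau^+-\tau^-=a-a^2$. Hence
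\begin{equation}\label{eq:tau}
\tau^+=\frac{a+\omega}{2}-a^2,\qquad|\tau^-|=\frac{a-\omega}{2}.
\end{equation}

The set $A\cap(-A)$ is symmetric, so its level-one coefficients vanish. Consequently $W(A)=W(A\setminus(-A))$, and $A\setminus(-A)$ has measure $a-\omega\le\frac18$. Theorem~\ref{thm:level} with $k=3$ yields
\begin{equation}\label{eq:threequarters}
W(A)\le\tfrac38(a-\omega)=\tfrac34|\tau^-| .
\end{equation}
The rest of $|\tau^-|$ lies on levels three and higher, and all of $\tau^+$ lies on levels two and higher. Using \eqref{eq:tau}, \eqref{eq:threequarters} and $a\le\frac18$, we obtain
\begin{align}
\Stab_\rho(A)&\le a^2+\rho^2\tau^++\rho^3|\tau^-|+(\rho-\rho^3)W(A)\notag\\
&\le a^2(1-\rho^2)+\frac a8(3\rho+4\rho^2+\rho^3)-\frac\omega8\rho(1-\rho)(3-\rho)\notag\\
&\le\frac a8(1+\rho)^3 .\label{eq:chain}
\end{align}
This proves Theorem~\ref{thm:stab}.

\section{Proof of Theorem \ref{thm:level}}\label{sec:level}

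For nonempty $A$, put $m_i:=\E[X_i\mid\X\in A]$ and $Q:=\sum_im_i^2$, so that $W(A)=a^2Q$. After changing signs of coordinates, we may assume $m_i\ge0$. With $\lambda:=2^ka\le1$, inequality \eqref{eq:level} reads $\lambda Q\le k$.

We first dispose of $k\ge5$. In $\{-1,1\}^{19}$ there are $16664$ points with at most five negative coordinates, and their coordinate sums add up to $162792$. Delete $280$ points with exactly five negative coordinates. The remaining $2^{14}$ points form a set of measure $2^{-5}$ with
\[
Q\ge\frac1{19}\Big(\sum_im_i\Big)^2=\frac1{19}\Big(\frac{162792-9\cdot280}{16384}\Big)^2>5 .
\]
Appending a fixed coordinate halves the measure and adds one to $Q$. Appending a free coordinate changes neither. This gives the last assertion of the theorem.

Now let $k\in\{3,4\}$. If $Q<k$, then $\lambda Q<k$, so assume $Q\ge k$. Define
\[
c_i:=m_i\sqrt{k/Q}\in[0,1],\qquad S:=\sum_ic_iX_i .
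\]
Then $\sum_ic_i^2=k$ and $\E[S\mid\X\in A]=\sqrt{kQ}$. Jensen's inequality gives $ak^2Q^2\le\E S^4\le3k^2$. If $\lambda\le\frac14$, it follows that $(\lambda Q)^2\le3\cdot2^{k-2}<k^2$.

For $\lambda>\frac14$, we use $a(\sqrt{kQ}-k+1)\le\E(S-k+1)_+$, where $y_+:=\max\{y,0\}$. If the right-hand side is at most $2^{-k}$, then
\begin{equation}\label{eq:lambda}
\lambda\sqrt{kQ}\le(k-1)\lambda+1=k\sqrt\lambda-(1-\sqrt\lambda)\big((k-1)\sqrt\lambda-1\big)\le k\sqrt\lambda ,
\end{equation}
that is, $\lambda Q\le k$. It remains to prove the next lemma.

\begin{lemma}\label{lem:main}
Let $k\in\{3,4\}$, let $c_1,\dots,c_n\in[0,1]$ satisfy $\sum_ic_i^2=k$, and let $S=\sum_ic_iX_i$. Then
\[
\E(S-k+1)_+\le2^{-k},
\]
and the inequality is strict unless every $c_i$ is $0$ or $1$.
\end{lemma}

We need two groups of standard facts. The first is the classical method of one-sided Hermite interpolation, applied to $G(u):=(\arccos u)^2$.

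\begin{lemma}\label{lem:hermite}
Choose finitely many double nodes in $(-1,1)$, and possibly a node of any multiplicity at $1$. Let $p$ be the Hermite interpolation polynomial of $G$ at these nodes. Then $p\le G$ on $[-1,1]$.
\end{lemma}

\begin{proof}
For $0\le z<2$,
\[
G(1-z)=\sum_{j\ge1}\frac{2(2z)^j}{j^2\binom{2j}{j}} ,
\]
so all derivatives with respect to $z$ are nonnegative. The interpolation error at $z$ is a positive multiple of one such derivative, at an intermediate point, times the node polynomial. The node polynomial is a power of $z$ times a square. The case $z=2$ follows by continuity.
\end{proof}

\begin{lemma}\label{lem:cos}
The following hold.
\begin{enumerate}
\item The function $R(u):=-\log\cos\sqrt u-u/2$, $0\le u<\pi^2/4$, is a power series with nonnegative coefficients and first term $u^2/12$. In particular, $|\cos y|\le\exp(-\dist(y,\pi\ZZ)^2/2)$ for all real $y$.
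\item The function $u\mapsto\log|\cos\sqrt u|$ is concave on every interval in $[0,\infty)$ on which it is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Take logarithms in $|\cos\sqrt u|=\prod_{l\ge1}\big|1-\frac{4u}{(2l-1)^2\pi^2}\big|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Put $t:=k-1$ and $\Theta:=\pi S/t$. We have
\[
\frac{t^2}{\pi^2}G(\cos\Theta)=\dist(S,2t\ZZ)^2\le\min\{S^2,(|S|-2t)^2\}=S^2-4t(|S|-t)_+ .
\]
Write $\Gamma:=\E\,G(\cos\Theta)$. Since $S$ is symmetric, $8t\,\E(S-t)_+\le k-t^2\Gamma/\pi^2$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
\Gamma\ge\frac{\pi^2}{4}\quad(k=3),\qquad\qquad\Gamma\ge\frac{5\pi^2}{18}=2.74155\ldots\quad(k=4),
\end{equation}
with strict inequality unless all $c_i\in\{0,1\}$. Lemma~\ref{lem:hermite} provides lower bounds on $\Gamma$ that are affine in the quantities
\[
\varphi_j:=\E\cos(j\Theta)=\prod_i\cos\frac{j\pi c_i}{t}.
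\]

\medskip\noindent\emph{The case $k=3$.}
A simple node at $1$ and a double node at $0$ give $G(u)\ge\frac{\pi^2}4-\pi u+(\pi-\frac{\pi^2}4)u^2$. Lemma~\ref{lem:cos} gives $0\le\varphi_1\le e^{-3\pi^2/8}<\frac1{40}$. As $\E\cos^2\Theta=\frac12(1+\varphi_2)$ and $\frac8{4-\pi}<10$,
\begin{equation}\label{eq:k3}
\Gamma\ge\frac{\pi^2}4+\frac{\pi(4-\pi)}8\,(1+\varphi_2-10\varphi_1).
\end{equation}
If $\varphi_2\ge-\frac34$, the last bracket is positive.

Suppose that $\varphi_2<-\frac34$. Put $\delta_i:=\min\{c_i,1-c_i\}$ and $D:=\sum_i\delta_i^2$. By Lemma~\ref{lem:cos}, $\frac34<|\varphi_2|\le e^{-\pi^2D/2}$. Hence $D<0.06$, and the inequality $1-e^{-z}\ge ze^{-z}$ gives
\[
1+\varphi_2\ge1-e^{-\pi^2D/2}\ge\tfrac38\pi^2D\ge3D .
\]
At least three of the $c_i$ exceed $\frac12$, since otherwise $3=\sum_ic_i^2\le2+D$. Each of them satisfies $\cos(\pi c_i/2)\le\pi\delta_i/2$. By the inequality of arithmetic and geometric means, $\varphi_1\le(\pi^2D/12)^{3/2}\le D/5$. The bracket in \eqref{eq:k3} is thus at least $D$, which is positive unless all $c_i\in\{0,1\}$.

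\medskip\noindent\emph{The case $k=4$.}
We use three interpolation polynomials. The polynomial $p_1$ has double nodes at $0$ and $\pm\frac{\sqrt3}2$. The polynomial $p_2$ has a simple node at $1$ and double nodes at $\frac12$ and $-\frac1{\sqrt2}$. The polynomial $p_3$ has double nodes at $1$ and $-\frac12$. With coefficients rounded to five decimals,
\begin{align*}
p_1(\cos\theta)&=3.19848-3.86381\cos\theta+0.89045\cos2\theta-0.34907\cos3\theta\\
&\qquad\qquad\quad+0.15937\cos4\theta-0.06500\cos5\theta,\\
p_2(\cos\theta)&=3.14095-3.73607\cos\theta+0.77805\cos2\theta-0.24253\cos3\theta+0.05961\cos4\theta,\\
p_3(\cos\theta)&=3.03412-3.56182\cos\theta+0.63749\cos2\theta-0.10979\cos3\theta .
\end{align*}
These can be checked by comparing values and derivatives with those of $\theta^2$ at the nodes. All estimates below allow for the rounding. By Lemma~\ref{lem:hermite}, $\Gamma\ge\E\,p_l(\cos\Theta)$ for each $l$.

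Part 2 of Lemma~\ref{lem:cos} gives $\cos(\pi c/3)\ge2^{-c^2}$ on $[0,1]$. Together with part 1, this yields
\begin{equation}\label{eq:phi1}
\frac1{16}\le\varphi_1\le\exp\Big(-\frac{2\pi^2}9-\frac{\pi^4}{972}\sum_ic_i^4\Big).
\end{equation}

\smallskip\noindent\emph{Step 1: small coefficients.}
Suppose that $\sum_ic_i^4\le\frac34$. For $y\ge0$ we have $\dist(y,\ZZ)^2\ge y^2-\frac{27}{16}y^4$. This is obvious outside $[\frac12,1]$. On that interval it says that the convex function $1-2y+\frac{27}{16}y^4$, which has a double zero at $\frac23$, is nonnegative. Taking $y=jc_i/3$ and using Lemma~\ref{lem:cos}, we get
\[
|\varphi_j|\le\exp\Big(-\frac{\pi^2}2\Big(\frac{4j^2}9-\frac{j^4}{64}\Big)\Big)<0.002,\qquad j=2,3,4,5 .
\]
Also $\varphi_1<0.1116$ by \eqref{eq:phi1}. Hence $p_1$ gives $\Gamma>3.198-0.432-0.003=2.763$, which proves \eqref{eq:goal}.

From now on assume $\sum_ic_i^4>\frac34$. By \eqref{eq:phi1},
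\begin{equation}\label{eq:global}
\varphi_1<0.1035 .
\end{equation}

\smallskip\noindent\emph{Step 2: a sufficient condition.}
We claim that
\[
|\cos(2\pi c/3)|\cos^{10}(\pi c/3)\le2^{-11c^2},\qquad 0\le c\le1 .
\]
For $c\le\frac34$, part 1 of Lemma~\ref{lem:cos} bounds the left-hand side by $e^{-7\pi^2c^2/9}$, and $\frac{7\pi^2}9>11\log2$. For $c>\frac34$, its logarithm is concave in $c^2$. At $c=1$ this logarithm has value $-11\log2$, and its slope with respect to $c^2$ is $-4\pi/\sqrt3>-11\log2$. This proves the claim. Multiplying over $i$ gives $|\varphi_2|\le\frac1{16}(16\varphi_1)^{-10}$.

The function $F(x):=3.737x+\frac{0.779}{16}(16x)^{-10}$ is convex, and $F(\frac1{16})<F(0.08)$. For any $\Phi\ge\max\{\varphi_1,0.08\}$, it follows that
\[
3.737\varphi_1+0.779|\varphi_2|\le F(\varphi_1)\le F(\Phi)\le3.737\Phi+0.0042 .
\]
Let also $\Psi\ge\max\{\varphi_3,0\}$ and $\Omega\ge\max\{-\varphi_4,0\}$. Then $p_2$ gives
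\[
\Gamma\ge3.1367-\Sigma,\qquad\text{where}\quad\Sigma:=3.737\,\Phi+0.243\,\Psi+0.06\,\Omega .
\]
So \eqref{eq:goal} holds strictly whenever $\Sigma\le0.395$.

\smallskip\noindent\emph{Step 3: coefficients away from the extremal ones.}
Call $c_i$ large if $c_i>\frac12$, and small otherwise. Let $N$ be the number of large coefficients, and let $v$ be the sum of the squares of the small ones. A small coefficient $c$ satisfies
\[
\cos(\pi c/3)\le e^{-\pi^2c^2/18},\qquad0\le\cos(\pi c)\le e^{-\pi^2c^2/2},\qquad|\cos(4\pi c/3)|\le16^{-c^2}.
\]
These follow from Lemma~\ref{lem:cos}, except for the last one on $[\frac38,\frac12]$, where its left-hand side is at most $\frac12$. In particular,
\begin{equation}\label{eq:crude}
|\varphi_3|\le e^{-\pi^2v/2},\qquad|\varphi_4|\le16^{-v}.
\end{equation}

If $v<1$, then $N\ge4$. Put $\beta:=\sqrt{(4-v)/N}\in(\frac12,1]$. None of the three cosines vanishes on $(\frac12,1]$. Part 2 of Lemma~\ref{lem:cos} and Jensen's inequality, applied to the squares of the large coefficients, therefore give
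\begin{align*}
\varphi_1&\le\Phi_N(v):=\cos^N(\pi\beta/3)\,e^{-\pi^2v/18},\\
|\varphi_3|&\le\Psi_N(v):=|\cos(\pi\beta)|^N\,e^{-\pi^2v/2},\\
|\varphi_4|&\le\Omega_N(v):=|\cos(4\pi\beta/3)|^N\,16^{-v}.
\end{align*}
Since $\log\Phi_N(v)=-\frac{2\pi^2}9-NR\big(\frac{\pi^2(4-v)}{9N}\big)$, the bound $\Phi_N(v)$ increases in both $N$ and $v$. The bound $\Psi_N(v)$ decreases in both. So does $\Omega_N(v)$ for $N\ge9$, because then $\beta\le\frac23$.

We also know two signs. If $N$ is odd, then $\varphi_3\le0$. If $N$ is even and $v\le\frac18$, then every small coefficient is below $\frac38$, and hence $\varphi_4\ge0$.

These facts give the admissible values in the following table, all rounded up. In the first ten rows, $\Phi$ is $\Phi_N(v)$ at the largest $N$ and $v$; in the last two it comes from \eqref{eq:global}. The entry $\Psi$ is $\Psi_N(v)$ at the smallest even $N$ and the smallest $v$, or $0$ if all $N$ are odd. The entry $\Omega$ comes from \eqref{eq:crude} and the sign of $\varphi_4$ when $N\le8$, and from $\Omega_N(v)$ when $N\ge9$. The last row uses \eqref{eq:crude} for both $\Psi$ and $\Omega$.
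\[
\begin{array}{c|c|ccc|c}
N&v&\Phi&\Psi&\Omega&\Sigma\\\hline
4&[1/3,1)&0.0834&0.187&0.397&0.381\\
6&[0,1/8]&0.0818&0.348&0&0.391\\
6&[1/8,1/4]&0.0836&0.159&0.708&0.394\\
6&[1/4,1/3]&0.0848&0.072&0.500&0.365\\
6&[1/3,1)&0.0935&0.042&0.397&0.384\\
5,7&[0,1/3]&0.0888&0&1&0.392\\
8&[0,1/3]&0.0918&0.019&0.708&0.391\\
5,7,8&[1/3,1)&0.0983&0.002&0.397&0.392\\
9,10&[0,1/3]&0.0960&0.001&0.572&0.394\\
9,10&[1/3,1)&0.1011&0.001&0.143&0.387\\
\ge11&[0,1)&0.1035&0.001&0.108&0.394\\
\text{any}&[1,4]&0.1035&0.008&0.063&0.393
\end{array}
\]
Every row has $\Sigma<0.395$. Only the case $N=4$, $v\le\frac13$ is left.

\smallskip\noindent\emph{Step 4: coefficients near the extremal ones.}
Let $N=4$ and $v\le\frac13$. Put $\epsilon_i:=1-c_i^2$ for large $c_i$ and $\epsilon_i:=c_i^2$ for small $c_i$. The $\epsilon_i$ add up to $v$ in each of the two groups.

For large $c_i$, the tangent at $c^2=1$ gives $\log\cos(\pi c_i/3)\le-\log2+\frac{\pi\sqrt3}6\epsilon_i$. Since $\frac{\pi\sqrt3}6-\frac{\pi^2}{18}<0.359$, we get $16\varphi_1\le e^{0.359v}$. Bound this exponential, and the first one in \eqref{eq:crude}, by their chords on $[0,\frac13]$. This gives
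\[
16\varphi_1\le1+0.382v,\qquad\varphi_3\le1-2.42v .
\]
The function $-2\cos(2\pi c/3)$ is concave in $c^2\in[\frac23,1]$, with endpoint values $0.277\ldots$ and $1$. It is therefore at least $1-2.2\epsilon_i>0$ at a large $c_i$. At a small $c_i$, we have $\cos(2\pi c_i/3)\ge1-\frac{2\pi^2}9c_i^2\ge1-2.2\epsilon_i>0$. Multiplying these bounds yields
\[
16\varphi_2\ge1-4.4v .
\]

When $v=0$, we have $(\varphi_1,\varphi_2,\varphi_3)=(\frac1{16},\frac1{16},1)$. In that case $\cos\Theta$ equals $1$ with probability $\frac38$ and $-\frac12$ otherwise. These are the nodes of $p_3$, so $\E\,p_3(\cos\Theta)=\frac{5\pi^2}{18}$. Comparing with this case, we obtain for all $v\le\frac13$
\[
\Gamma-\frac{5\pi^2}{18}\ge\Big(0.1097\cdot2.42-\frac{3.562\cdot0.382+0.638\cdot4.4}{16}\Big)v\ge0.004\,v .
\]
This proves \eqref{eq:goal}. The inequality is strict unless $v=0$, in which case four of the $c_i$ equal $1$ and the others vanish.
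\end{proof}

\section{Proof of Proposition \ref{pro:unique}}

Subcubes of the stated codimensions attain equality, so only necessity needs proof.

Suppose that $\lambda Q=k$, in the notation of Section~\ref{sec:level}. The cases $Q<k$ and $\lambda\le\frac14$ gave strict inequality. Hence $\lambda>\frac14$, and equality holds throughout \eqref{eq:lambda}. This forces $\lambda=1$, $Q=k$, and equality in Lemma~\ref{lem:main}. Thus $m_i=c_i$, and exactly $k$ of these numbers equal $1$. So $A$ lies in a subcube of codimension $k$, and it fills this subcube because $a=2^{-k}$.

Now suppose that equality holds in \eqref{eq:stab} for some $0<\rho<1$. Then equality holds in \eqref{eq:cs}, and throughout \eqref{eq:chain} for both sets. The last step of \eqref{eq:chain} forces $a=\frac18$ and $\omega=0$. The step before it forces equality in \eqref{eq:threequarters}, that is, $W(A)=\frac3{64}$. By the first part, $A$ is a subcube of codimension three. Finally, equality in \eqref{eq:cs} with $\rho>0$ makes $1_A$ and $1_B$ proportional, so $A=B$.

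\section{Discussion}

The splitting into even and odd levels lets one level-one inequality control the noise stability at every $\rho$. By \eqref{eq:tau}, the negative part $|\tau^-|$ is half the measure of $A\setminus(-A)$, and the same set determines $W(A)$. The trivial estimate $W(A)\le|\tau^-|$ recovers the bound $W(A)\le a/2$ of~\cite{FWY} and the case $k=2$. For $k=3$, the factor $\frac34$ in \eqref{eq:threequarters} is exactly what is needed.

That factor comes from comparing $(|S|-t)_+$ with a quadratic minus a periodic function, whose expectation is governed by products of cosines. Characteristic functions are a classical tool for sums of random signs; see, for example,~\cite{Haa,KK}. A cosine estimate also appears in the recent work of Javanmard, Mirrokni and Woodruff~\cite{JMW} on balanced functions.

One case of Problem~\ref{prob} remains open, namely part (b) for $k=4$. For $a\le\frac1{16}$, Theorem~\ref{thm:level} gives $W(A)\le\frac12|\tau^-|$, and the first line of \eqref{eq:chain} becomes
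\[
\Stab_\rho(A)\le\frac a{16}\big((1+\rho)^4+\rho^2(1-\rho^2)\big)\le\frac{28}{27}\,a\Big(\frac{1+\rho}2\Big)^4 .
\]
So at measure $\frac1{16}$, subcubes are optimal up to a factor $\frac{28}{27}$ for every $\rho$. To remove this factor by the present method, one would also need a sharp bound on the share of $\tau^+$ that lies on level two.

\end{document}
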